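\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{A Banach Space without Monotone Basic Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every separable Banach space, real or complex, has an
equivalent norm, arbitrarily close to the given one, in which there is no
monotone basic sequence, not even of length three. Hence the basis constant
$1+\eps$ in Mazur's theorem on basic sequences cannot be replaced by $1$.
On $\ell_2$ we obtain a norm for which no two distinct quotients of
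subspaces, of dimension at least two, are isometric. No quotient of this
space contains a monotone basic sequence of length three. The proofs adapt
a perturbation recently used by Luo for the complex Bishop--Phelps problem.
\end{abstract}

\medskip
\noindent\textbf{Keywords.} Monotone basic sequence, norm-one projection,
renorming, linear isometry.

\section{Introduction}
\indent

A finite or infinite sequence $(x_n)$ of nonzero vectors in a Banach space
$X$ over $\K\in\{\R,\C\}$ is a monotone basic sequence if
\begin{equation}
\label{eq:monotone}
 \Bigl\|\sum_{j=1}^{m}a_jx_j\Bigr\|\leq\Bigl\|\sum_{j=1}^{n}a_jx_j\Bigr\|
 \qquad\text{for all }m<n\text{ and all }a_1,\dots,a_n\in\K.
\end{equation}
By a classical construction of Mazur, every infinite-dimensional Banach
space contains, for each $\eps>0$, an infinite sequence that satisfies
\eqref{eq:monotone} with a factor $1+\eps$ on the right
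\cite[Theorem 1.a.5 and its proof]{LT}; see also \cite{Day} and
\cite[Chapter III]{Singer}. This leaves the question whether the factor can
be removed: does every infinite-dimensional Banach space contain an
infinite monotone basic sequence? To our knowledge, the question has
remained open.

Counterexamples have long been known for bases of the whole space.
Bohnenblust \cite{Bohnenblust} found finite-dimensional spaces on which
every norm-one projection is the identity or has rank one; see also Bosznay
and Garay \cite{BG}. Gurarii \cite{Gurarii} constructed a separable
infinite-dimensional space with no monotone basis, and Enflo \cite{Enflo}
one in which the constants of all bases are bounded away from $1$. These
results do not decide the question above, in which we are free to choose
the subspace. By Mazur's theorem, no estimate of Enflo's type can hold in
all infinite-dimensional subspaces.

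We give a negative answer, and we do so in every separable isomorphism
class.

\begin{theorem}
\label{thm:main}
Let $X$ be a separable Banach space and let $\eps>0$. There is a norm $N$
on $X$, with $\norm{x}\leq N(x)\leq(1+\eps)\norm{x}$, such that for every
two-dimensional subspace $E\subset X$ and every $z\in X\setminus\{0\}$,
\begin{equation}
\label{eq:main}
 N(u+z)<N(u)\qquad\text{for some }u\in E.
\end{equation}
\end{theorem}

Taking $E=\operatorname{span}\{x_1,x_2\}$ and $z=x_3$, we see that $(X,N)$
has no monotone basic sequence of length three. Taking $E$ in the range of
a projection and $z$ in its kernel, we see that every norm-one projection
on every subspace of $(X,N)$ is the identity or has rank one.

The length three is optimal, since the Hahn--Banach theorem provides
monotone pairs in every space of dimension at least two. Separability
cannot be omitted either. Suppose that no countable subset of $X^*$
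separates the points of $X$, as happens when $X$ is reflexive and
nonseparable. Given $x_1,\dots,x_n$, choose countably many norm-one
functionals that norm their span, and choose $x_{n+1}\neq0$ in the common
kernel. This produces an infinite monotone basic sequence for any
equivalent norm.

One might still hope to find a monotone basis after passing to a quotient,
since every separable infinite-dimensional space has an
infinite-dimensional quotient with a basis \cite{JR}. Our second theorem
rules this out. A subquotient of a Banach space is a space $Y/Z$ with the
quotient norm, where $Z\subset Y$ are closed subspaces.

\begin{theorem}
\label{thm:rigid}
For every $\eps>0$ there is a norm $N$ on $\ell_2(\K)$, of class $C^2$ away
from the origin, with $\norm{x}_2\leq N(x)\leq(1+\eps)\norm{x}_2$ and with
the following property. If $Y/Z$ and $Y'/Z'$ are subquotients of
$(\ell_2(\K),N)$ of dimension at least two, and $U:Y/Z\to Y'/Z'$ is a
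surjective $\K$-linear isometry, then
\begin{equation}
\label{eq:rigid}
 Y=Y',\qquad Z=Z',\qquad U=\omega I\quad\text{with }|\omega|=1.
\end{equation}
\end{theorem}

If a norm-one projection on $Y/Z$ has range $W/Z$ and kernel $V/Z$, then
$W/Z$ is isometric to $Y/V$. When the rank is at least two,
\eqref{eq:rigid} gives $V=Z$, so the projection is the identity.
Consequently, no subquotient of $(\ell_2(\K),N)$ contains a monotone basic
sequence of length three. Renormings for which the whole space has only
trivial isometries are due to Bellenot \cite{Bellenot} and Jarosz
\cite{Jarosz}.

Our method comes from Luo's construction \cite{Luo} of a bounded closed
convex set in $c_0(\C)$ without modulus support functionals. Luo perturbs
the identity by the matrix $(t_n^k)$. Two-sided variations at an extremal
point then yield linear relations with finitely many terms, and these are
impossible because one term dominates the others. In Section 2 we use
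a matrix of the same form to put a sequence of corners on the unit sphere.
All but finitely many of them meet any given plane, and variations at a
corner lead to a relation of the same impossible kind. Adding a series of
seminorms to a norm and examining its one-sided derivatives is an idea of
Read \cite{Read}, developed further by Kadets, L\'opez, Mart\'{\i}n and
Werner \cite{KLMW}. In Section 3 we replace the corners by weaker
singularities, of pairwise different orders, which survive in quotients.
Marking the sphere in a way that isometries must respect is also the
principle of \cite{Bellenot}.

\section{Proof of Theorem 1.1}

We may assume that the norm of $X$ is G\^ateaux differentiable away from
the origin. Indeed, if $(y_j)$ is dense in the unit ball and $\eta>0$, then
\[
 f\longmapsto\Bigl(\norm{f}^2+\eta\sum_{j=1}^\infty2^{-j}|f(y_j)|^2\Bigr)^{1/2}
\]
is a strictly convex, weak$^*$ lower semicontinuous norm on $X^*$. It is
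therefore dual to a G\^ateaux differentiable norm on $X$, which is within a
factor $\sqrt{1+\eta}$ of the original one. It suffices to prove the
theorem for a multiple of this norm and a smaller $\eps$. Throughout the
paper, derivatives are taken with respect to the underlying real structure.

Fix functionals $x_k^*\in X^*$, $k\geq1$, of norm at most one, which
separate the points of $X$. For $n\geq1$ and $x\in X$, put
\begin{equation}
\label{eq:data}
 t_n=4^{-n},\qquad \kappa_n=t_n^{\,n},\qquad
 v_n(x)=\sum_{k=1}^\infty t_n^k\,x_k^*(x),\qquad
 \rho(x)=\Bigl(\sum_{k=1}^\infty2^{-k}|x_k^*(x)|^2\Bigr)^{1/2}.
\end{equation}
Then $\norm{v_n}\leq\frac43t_n$, and $\rho$ is an inner product norm with
$\rho(x)\leq\norm{x}$. The following lemma takes the place of
\cite[Lemma 2.1]{Luo}.

\begin{lemma}
\label{lem:dominant}
If $x\in X\setminus\{0\}$, then for all sufficiently large $n$,
\begin{equation}
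\label{eq:dominant}
 |v_n(x)|>\sum_{m>n}|v_m(x)|+\rho(x)\sum_{m\geq n}\kappa_m.
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be the least index with $x_k^*(x)\neq0$, and put $c=|x_k^*(x)|$.
By \eqref{eq:data}, $|v_n(x)|/t_n^k\to c$. It follows that
\[
 \frac1{t_n^k}\sum_{m>n}|v_m(x)|
 =\sum_{j=1}^\infty4^{-jk}\,\frac{|v_{n+j}(x)|}{t_{n+j}^k}
 \longrightarrow c\sum_{j=1}^\infty4^{-jk}\leq\frac c3.
\]
Also $\sum_{m\geq n}\kappa_m\leq2t_n^{\,n}=o(t_n^k)$. After division by
$t_n^k$, the left side of \eqref{eq:dominant} therefore tends to $c$, and
the right side has a limit not exceeding $c/3$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Define
\begin{equation}
\label{eq:norm}
 N(x)=\norm{x}+\eps\sum_{n=1}^\infty\max\{|v_n(x)|,\kappa_n\rho(x)\}.
\end{equation}
The $n$th term of the series is a norm bounded by $\frac43t_n\norm{x}$.
Hence $N$ is a norm and $\norm{x}\leq N(x)\leq(1+\eps)\norm{x}$.

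Suppose that \eqref{eq:main} fails for some $E$ and $z\neq0$. By
homogeneity,
\begin{equation}
\label{eq:orthogonal}
 N(u+\lambda z)\geq N(u),\qquad u\in E,\quad\lambda\in\K.
\end{equation}
Fix $e\in E\setminus\{0\}$, and choose $n_0$ such that \eqref{eq:dominant}
holds for both $e$ and $z$ whenever $n\geq n_0$.

We begin by choosing the point at which to vary. Consider on $E$ the
quadratic forms (Hermitian if $\K=\C$) and their zero sets
\[
 q_n(u)=|v_n(u)|^2-\kappa_n^2\rho(u)^2,
 \qquad
 \Gamma_n=\{u\in E\setminus\{0\}:q_n(u)=0\}.
\]
Every $q_n$ takes a negative value, because $E\cap\ker v_n\neq\{0\}$. For
$n\geq n_0$ we also have $q_n(e)>0$, so $q_n$ is indefinite and, since
$\dim E=2$, nondegenerate. By Lemma \ref{lem:dominant}, each vector belongs
to only finitely many $\Gamma_n$. We claim that there is a vector
\begin{equation}
\label{eq:point}
 u\in\bigcup_{n\geq n_0}\Gamma_n\setminus\bigcup_{m<n_0}\Gamma_m.
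\end{equation}
To see this, regard the $\Gamma_n$ as subsets of the projective line of
$E$. If $\K=\R$, each of them has at most two points, and those with
$n\geq n_0$ are nonempty. The first union is then infinite and the second
is finite. If $\K=\C$, each $\Gamma_n$ is empty, a point or a circle on the
Riemann sphere, and it is a circle for $n\geq n_0$. Infinitely many of
these circles are distinct, so one of them differs from every $\Gamma_m$
with $m<n_0$. That circle meets each such $\Gamma_m$ in at most two points.
The claim follows in both cases.

Fix $u$ as in \eqref{eq:point}, and put
\[
 S=\{n:u\in\Gamma_n\},\qquad n_1=\min S.
\]
The set $S$ is finite and nonempty, and $n_1\geq n_0$. If $n\notin S$, the
$n$th term in \eqref{eq:norm} agrees near $u$ with whichever of $|v_n|$ and
$\kappa_n\rho$ is larger at $u$, and so it is differentiable at $u$. If
$n\in S$, then $|v_n(u)|=\kappa_n\rho(u)>0$. In this case both functions
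are differentiable at $u$, and their difference has derivative
\begin{equation}
\label{eq:dn}
 d_n(y)=\re\bigl(\overline{\omega_n}\,v_n(y)\bigr)-\kappa_nD\rho(u)y,
 \qquad \omega_n=\frac{v_n(u)}{|v_n(u)|}.
\end{equation}
The Lipschitz constants of the terms in \eqref{eq:norm} are summable, so
one-sided derivatives can be computed term by term. From
$\max\{a,b\}=\frac12(a+b)+\frac12|a-b|$ we obtain a real-linear functional
$L$ on $X$ such that
\begin{equation}
\label{eq:derivative}
 N'(u;y):=\lim_{t\downarrow0}\frac{N(u+ty)-N(u)}t
 =L(y)+\frac\eps2\sum_{n\in S}|d_n(y)|,\qquad y\in X.
\end{equation}

For $n\in S$, the derivative of $q_n$ at $u$ is $2|v_n(u)|\,d_n|_E$. It is
nonzero, since $q_n$ is nondegenerate. As $S$ is finite, there is $h\in E$
with $d_n(h)\neq0$ for every $n\in S$. Let $\sigma_n$ be the sign of
$d_n(h)$. By \eqref{eq:orthogonal},
\[
 N\bigl(u+t(\pm h+rz)\bigr)\geq N(u\pm th),\qquad t>0,\quad r\in\R.
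\]
Thus each of the two functions $r\mapsto N'(u;\pm h+rz)$ has a minimum at
$r=0$. By \eqref{eq:derivative}, they are affine near $0$, with slopes
\[
 L(z)\pm\frac\eps2\sum_{n\in S}\sigma_nd_n(z).
\]
Both slopes must vanish, and subtraction gives
\begin{equation}
\label{eq:relation}
 \sum_{n\in S}\sigma_nd_n(z)=0.
\end{equation}

Neither \eqref{eq:orthogonal} nor the choice of $n_0$ is affected when $z$
is multiplied by a scalar of modulus one. We may therefore assume that
$\overline{\omega_{n_1}}\,v_{n_1}(z)=|v_{n_1}(z)|$. Since
$|D\rho(u)z|\leq\rho(z)$, it follows from \eqref{eq:dn} and
\eqref{eq:relation} that
\[
 |v_{n_1}(z)|\leq\sum_{m>n_1}|v_m(z)|+\rho(z)\sum_{m\geq n_1}\kappa_m.
\]
As $n_1\geq n_0$, this contradicts \eqref{eq:dominant}.
\end{proof}

\section{Proof of Theorem 1.2}

Let $H=\ell_2(\K)$. In this section $\norm{\cdot}$ denotes the Euclidean
norm and the associated norms of functionals and bilinear forms. Subspaces
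and elements of $H^*$ are $\K$-linear. Choose a dense sequence $(g_n)$ in
the unit sphere of $H^*$, and set
\[
 p_n=3-\frac1{n+1},\qquad
 G_n(x)=|g_n(x)|^{p_n}\norm{x}^{2-p_n},\qquad G_n(0)=0.
\]
Thus $\frac52=p_1<p_2<\dots<3$.

For $\frac52\leq p\leq3$, the function $\zeta\mapsto|\zeta|^p$ is of class
$C^2$ on $\K$. Its Hessian is homogeneous of degree $p-2$, and is bounded
and Lipschitz on $\{|\zeta|=1\}$ uniformly in $p$. The Hessian is therefore
H\"older continuous of order $p-2$, with an absolute constant. The factor
$\norm{x}^{2-p}$ is smooth away from $0$, and its derivatives up to order
three are bounded on $\{\frac12\leq\norm{x}\leq\frac32\}$ uniformly in $p$.
The product rule and homogeneity now give an absolute constant $C$ such
that
\begin{equation}
\label{eq:holder}
 \norm{D^2G_n(u)}\leq C,\qquad
 \norm{D^2G_n(x)-D^2G_n(u)}\leq
 C\left(\frac{\norm{x-u}}{\norm{u}}\right)^{p_n-2}
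\end{equation}
whenever $u\neq0$ and $\norm{x-u}\leq\frac12\norm{u}$.

Fix $0<\delta\leq\min\{\eps,1/C\}$, and define
\begin{equation}
\label{eq:F}
 F(x)=\norm{x}^2+\delta\sum_{n=1}^\infty2^{-n}G_n(x),
 \qquad N(x)=F(x)^{1/2}.
\end{equation}
The function $F$ is $C^1$ on $H$ and $C^2$ on $H\setminus\{0\}$, where
\begin{equation}
\label{eq:hessian}
 \norm{h}^2\leq D^2F(x)(h,h)\leq3\norm{h}^2.
\end{equation}
Integration along segments gives, for all $x,y\in H$,
\begin{equation}
\label{eq:strong}
 \bigl(DF(x)-DF(y)\bigr)(x-y)\geq\norm{x-y}^2,
 \qquad
 \norm{DF(x)-DF(y)}\leq3\norm{x-y}.
\end{equation}
In particular, $F$ is strictly convex. Since
$F(\lambda x)=|\lambda|^2F(x)$ and $0\leq G_n(x)\leq\norm{x}^2$, the
function $N$ is a norm with the bounds and the smoothness asserted in
Theorem \ref{thm:rigid}.

For a closed subspace $Z\subset H$, let $s(x)=s_Z(x)$ be the unique point
of $x+Z$ at which $F$ is least. The map $s$ is constant on cosets of $Z$
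and satisfies
\begin{equation}
\label{eq:lift}
 s(\lambda x)=\lambda s(x),\qquad DF(s(x))|_Z=0,\qquad
 DF(s(x))x=2F(s(x)).
\end{equation}
Applying the first inequality in \eqref{eq:strong} to $x$ and $s(x)$, we
get
\begin{equation}
\label{eq:error}
 \norm{x-s(x)}\leq\norm{DF(x)|_Z}.
\end{equation}
At the point $s(x)+y$, the right side is at most $3\norm{y}$. Hence
\begin{equation}
\label{eq:lipschitz}
 \norm{s(x+y)-s(x)}\leq4\norm{y}.
\end{equation}
The square of the quotient norm of $x+Z$ is $F(s(x))$. By convexity,
\eqref{eq:lift} and minimality,
\[
 F(s(x))+DF(s(x))y\leq F(s(x+y))\leq F(s(x)+y).
\]
Therefore $F\circ s$ is differentiable and
\begin{equation}
\label{eq:quotient-derivative}
 D(F\circ s)(x)=DF(s(x)).
\end{equation}

The first lemma describes how the singularities of $F$ appear in a
quotient.

\begin{lemma}
\label{lem:expansion}
Let $x\in H\setminus Z$ and $u=s(x)$. There is a real-linear map
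$\Pi_x:H\to H$, with $\norm{\Pi_x}\leq2$ and $\Pi_xy\in y+Z$ for all $y$,
such that the following holds. Given $y,z\in H$, put $k=\Pi_xy$,
$l=\Pi_xz$ and
\begin{equation}
\label{eq:coefficients}
 c_m=
 \begin{cases}
 \delta2^{-m}p_m\norm{u}^{2-p_m}|g_m(k)|^{p_m-2}
 \re\bigl(\overline{g_m(k)}\,g_m(l)\bigr),&g_m(u)=0,\\
 0,&g_m(u)\neq0.
 \end{cases}
\end{equation}
Then for every $n$ there are $a,b\in\R$ such that, as $t\downarrow0$,
\begin{equation}
\label{eq:expansion}
 DF(s(x+ty))z=a+bt+\sum_{m=1}^nc_mt^{p_m-1}+o(t^{p_n-1}).
\end{equation}
The numbers $c_m$ are determined by the function of $t$ on the left.
\end{lemma}

\begin{proof}
By \eqref{eq:hessian}, $B=D^2F(u)$ is an equivalent real inner product on
$H$. Let $\Pi_x$ be the $B$-orthogonal projection with kernel $Z$. Then
$\Pi_xy\in y+Z$ and $\norm{\Pi_x}\leq\sqrt3$.

Since $p_m-2\geq\frac12$, \eqref{eq:holder} gives
$\norm{D^2F(u+h)-B}=O(\norm{h}^{1/2})$. Thus
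\[
 DF(u+tk)=DF(u)+tB(k,\cdot)+O(t^{3/2}),
\]
and the first two terms on the right vanish on $Z$. The point $u+tk$
belongs to $x+ty+Z$, so \eqref{eq:error} shows that
\[
 s(x+ty)=u+tk+w_t,\qquad w_t\in Z,\qquad\norm{w_t}=O(t^{3/2}).
\]
Using $z-l\in Z$ and $B(w_t,l)=0$, we obtain
\begin{align*}
 DF(s(x+ty))z&=DF(u+tk+w_t)l\\
 &=DF(u+tk)l+B(w_t,l)+O\bigl(t^{1/2}\norm{w_t}\bigr)\\
 &=DF(u+tk)l+O(t^2).
\end{align*}

We expand the last expression by means of \eqref{eq:F}. The Euclidean term
contributes an affine function of $t$. For $m>n$, \eqref{eq:holder} gives
\[
 DG_m(u+tk)l=DG_m(u)l+tD^2G_m(u)(k,l)+O(t^{p_{n+1}-1}),
\]
uniformly in $m$. If $m\leq n$ and $g_m(u)\neq0$, then $G_m$ is $C^\infty$
near $u$, and the same formula holds with error $O(t^2)$. If $m\leq n$ and
$g_m(u)=0$, then $g_m(u+tk)=tg_m(k)$, and direct differentiation gives
\[
 DG_m(u+tk)l=p_m\norm{u}^{2-p_m}|g_m(k)|^{p_m-2}
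 \re\bigl(\overline{g_m(k)}\,g_m(l)\bigr)\,t^{p_m-1}+O(t^{p_m}).
\]
Each of these errors is $o(t^{p_n-1})$, and summation proves
\eqref{eq:expansion}.

Finally, suppose that one function has two different expansions of the form
\eqref{eq:expansion}. Their difference is a nontrivial combination of
powers of $t$ with exponents $0<1<p_1-1<\dots<p_n-1$, and it is
$o(t^{p_n-1})$. Division by the lowest power that occurs gives a
contradiction as $t\downarrow0$.
\end{proof}

The second lemma supplies points at which the first case of
\eqref{eq:coefficients} occurs.

\begin{lemma}
\label{lem:zero}
Let $x,y\in H$ be linearly independent modulo $Z$, and let $f\in H^*$
satisfy $f|_Z=0$, $f(x)=0$ and $f(y)=1$. If $g\in H^*$ and
$\norm{g-f}\leq1/(8\norm{y})$, then there is $\lambda\in\K$ such that
\[
 g(s(x+\lambda y))=0,\qquad
 |\lambda|\leq2|g(s(x))|,\qquad
 |g(\Pi_{x+\lambda y}\,y)-1|\leq\frac14.
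\]
\end{lemma}

\begin{proof}
Put $\varphi(\lambda)=(f-g)(s(x+\lambda y))$. Since
$f(s(x+\lambda y))=\lambda$, the first assertion means that
$\varphi(\lambda)=\lambda$. By \eqref{eq:lipschitz}, $\varphi:\K\to\K$ is
$\frac12$-Lipschitz. It has a fixed point $\lambda$, and
$|\lambda|\leq2|\varphi(0)|=2|g(s(x))|$. The last assertion follows from
$f(\Pi_{x+\lambda y}\,y)=1$ and $\norm{\Pi_{x+\lambda y}}\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Let $N$ be given by \eqref{eq:F}, let $U:Y/Z\to Y'/Z'$ be as in the
statement, and write $s=s_Z$ and $s'=s_{Z'}$. We will use that the positive
multiples of the $g_m$ are dense in $H^*$.

We first show that the set $s(Y)$ determines $Z$ and $Y$, by the formulas
\begin{equation}
\label{eq:recover}
 Z=\{z\in H:DF(u)z=0\text{ for all }u\in s(Y)\},
 \qquad Y=s(Y)+Z.
\end{equation}
The second formula is clear, and \eqref{eq:lift} gives one inclusion in the
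first. For the other, suppose that $z\notin Z$ and $DF(u)z=0$ for all
$u\in s(Y)$. Since $DF(s(z))z=2F(s(z))>0$, we have $z\notin Y$. Choose
$x,y\in Y$ linearly independent modulo $Z$. Then $x,y,z$ are linearly
independent modulo $Z$, so there is $f\in H^*$ with
\[
 f|_Z=0,\qquad f(x)=0,\qquad f(y)=f(z)=1.
\]
Take $g=rg_m$, with $r>0$, such that
$8\norm{g-f}\max\{\norm{y},\norm{z}\}\leq1$. Lemma \ref{lem:zero} gives
$x_1=x+\lambda y\in Y\setminus Z$ with $g_m(s(x_1))=0$. Both
$g(\Pi_{x_1}y)$ and $g(\Pi_{x_1}z)$ lie within $\frac14$ of $1$. By
\eqref{eq:coefficients}, the coefficient $c_m$ of the function
$t\mapsto DF(s(x_1+ty))z$ is positive. But this function vanishes
identically, contrary to Lemma \ref{lem:expansion}. This proves
\eqref{eq:recover}. The same formulas hold for $Y'$, $Z'$ and $s'$.

Next we compare $s(Y)$ with $s'(Y')$. For $x\in Y$, let $x'$ denote any
representative of $U(x+Z)$. Since $U$ is an isometry,
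$F(s(x+ty))=F(s'(x'+ty'))$ for all $x,y\in Y$ and $t\in\R$. By
\eqref{eq:quotient-derivative},
\begin{equation}
\label{eq:invariance}
 DF(s(x+ty))y=DF(s'(x'+ty'))y'.
\end{equation}
Fix $x\in Y\setminus Z$, and choose $y\in Y$ and $f\in H^*$ as in
Lemma \ref{lem:zero}. Let $w\in H^*$ satisfy
\begin{equation}
\label{eq:w}
 w(s(x))=0,\qquad\norm{w}<\frac1{8\norm{y}},
\end{equation}
and choose $r_j>0$ and $m_j$ with $r_jg_{m_j}\to f+w$. We have
$(f+w)(s(x))=0$. Hence, for large $j$, Lemma \ref{lem:zero} gives points
$x_j=x+\lambda_jy$ such that
\[
 \lambda_j\to0,\qquad g_{m_j}(s(x_j))=0,\qquad g_{m_j}(\Pi_{x_j}y)\neq0.
\]
By \eqref{eq:coefficients} with $z=y$, the coefficient $c_{m_j}$ of
$t\mapsto DF(s(x_j+ty))y$ is nonzero. By \eqref{eq:invariance}, this
function equals $t\mapsto DF(s'(x'+\lambda_jy'+ty'))y'$.
Lemma \ref{lem:expansion}, applied to $Z'$, therefore forces
\[
 g_{m_j}\bigl(s'(x'+\lambda_jy')\bigr)=0.
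\]
Multiplying by $r_j$ and passing to the limit, we get $(f+w)(s'(x'))=0$.
This holds in particular for $w=0$, so $w(s'(x'))=0$ for every $w$
satisfying \eqref{eq:w}. Thus $s'(x')$ is a scalar multiple of $s(x)$. The
two vectors have the same $N$-norm, and so
\begin{equation}
\label{eq:omega}
 s'(x')=\omega(x)s(x),\qquad|\omega(x)|=1,\qquad x\in Y\setminus Z.
\end{equation}

We claim that $\omega$ is constant. Let $x,y\in Y\setminus Z$. Since $F$ is
invariant under scalars of modulus one, \eqref{eq:lift},
\eqref{eq:invariance} and \eqref{eq:omega} give
\[
 DF(s(x))y=DF\bigl(\omega(x)s(x)\bigr)\bigl(\omega(y)s(y)\bigr)
 =DF(s(x))\bigl(\overline{\omega(x)}\,\omega(y)\,y\bigr).
\]
Replacing $y$ by a nonzero multiple does not change $\omega(y)$. Hence
\[
 DF(s(x))\Bigl(\lambda\bigl(1-\overline{\omega(x)}\,\omega(y)\bigr)y\Bigr)=0,
 \qquad\lambda\in\K.
\]
It follows that $\omega(y)=\omega(x)$ whenever $DF(s(x))y\neq0$. As
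$DF(s(x))x>0$, this is the case for all $y$ near $x$. So $\omega$ is
locally constant on $Y\setminus Z$. This set is connected because
$\dim Y/Z\geq2$, and the claim follows.

Since $U$ is surjective, \eqref{eq:omega} now gives
$s'(Y')=\omega\,s(Y)=s(Y)$. By \eqref{eq:recover}, $Z=Z'$ and $Y=Y'$.
Finally, $U(x+Z)=s'(x')+Z=\omega x+Z$ for every $x\in Y$, which completes
the proof of \eqref{eq:rigid}.
\end{proof}

\textbf{Statement of AI Use.} The proofs and the text of this paper were
produced by Claude, an AI system made by Anthropic. They have not been
independently verified.

\end{document}
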